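# Overlap of Shortest Path Trees: A Short Proof by Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** One way to predict whether a random optimization problem is tractable is to ask how its solutions move when the input is perturbed. Li and Schramm showed that shortest paths in sparse random graphs move abruptly: they have the overlap gap property. Koehler and Shin then showed that shortest path *trees* do not, by computing the limiting overlap of uniformly random shortest path trees in two correlated Erdős–Rényi graphs.

We give a short proof of their theorem. Instead of exploring both graphs at once, we delete one vertex and ask how it attaches to the rest. The proof uses only first and second moments and Poisson approximation, and it applies whenever the average degree diverges and is $n^{o(1)}$. We also give short proofs of their results on the free energy, the phase transition and the Franz–Parisi potential of the associated Gibbs measures.

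## 1 Introduction

For many random optimization problems, the available evidence of hardness is geometric. The overlap gap property (OGP) says that near-optimal solutions of related instances are never at intermediate distance, and it rules out stable algorithms [Gam21]. A barrier in the Franz–Parisi potential [FP95] similarly traps local Markov chains. Problems known to be easy provide a test of both criteria.

**Paths versus trees.** Li and Schramm [LS24] proved that the shortest path problem in a sparse random graph has the OGP. Koehler and Shin [KS25] studied an equivalent problem: find a spanning tree that minimizes the sum of the distances to a root. Their main overlap theorem gives an explicit limit that moves continuously from $1$ to $0$ as the graph is resampled, so this formulation has no overlap gap. They also showed that it has no free energy barrier.

**A shorter argument.** Our main purpose is to prove the overlap theorem simply. The original proof runs breadth-first search in both graphs simultaneously. This is delicate, because a pair of vertices inspected in one graph is no longer fresh in the other. Our proof never conditions on a joint exploration.

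### 1.1 Our results

#### 1.1.1 Basic models and notations

Let $G_1\sim\mathcal G(n,q)$ on the vertex set $V=\{1,\dots,n\}$, with root $1$. Obtain $G_2$ by resampling each pair independently with probability $1-\rho_n$. Write $k=nq$, and let $d=d_n$ be integers such that

$$k\to\infty,\qquad k=n^{o(1)},\qquad k^{d-1}/n\to0,\qquad k^{d+1}/n\to\infty. \tag{1.1}$$

It follows that $d\to\infty$ and $d=O(\log n)$. The setting of [KS25] is the special case where $k=\Theta(\log n)$ and $d$ is the least integer $d^*$ with $k^{d^*}\ge n/(\log\log n)^2$. Define

$$t_n=k^d/n,\qquad \lambda_n=e^{-t_n},\qquad \gamma_n=\rho_n^{\,d}.$$

All trees span the component of the root and are oriented away from it. Let $\tilde R_n$ be the maximum of $\frac1n\mathbb E[\,|T_1\cap T_2|\mid G_1,G_2]$ over all couplings of uniformly random shortest path trees $T_1$ of $G_1$ and $T_2$ of $G_2$. We use the convention $0/0=0$.

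#### 1.1.2 Overlap asymptotics for correlated graphs

**Theorem 1.1 (Main theorem; [KS25, Theorem 1.2]).** *Assume (1.1), and suppose that $\lambda_n\to\lambda$, $\rho_n\to\rho$ and $\gamma_n\to\gamma$. Put $\theta=1-2\lambda+\lambda^{2-\gamma}$. The following limits hold in probability.*

1. *The proportion of vertices at distance $d$ from the root in both graphs tends to $\theta$. The proportion at the same distance in both graphs tends to $\theta+\lambda^{2-\gamma}$.*
2. *If $\lambda\in\{0,1\}$, then $\tilde R_n\to\gamma$. If $0<\lambda<1$, then*
$$\tilde R_n\to \mathbb E\left[\frac{Z}{Z+\max(X_1,X_2)}\right]+\frac{\rho\,\theta\,\lambda^{2-\gamma}}{1-\lambda}. \tag{1.2}$$
*Here $X_1,X_2\sim\mathrm{Poisson}((1-\gamma)t)$ and $Z\sim\mathrm{Poisson}(\gamma t)$ are independent, and $t=\log(1/\lambda)$.*

Since $d\to\infty$, the condition $\gamma>0$ forces $\rho=1$. In particular $\rho\gamma=\gamma$. The expectation in (1.2) is the function $f(\lambda,\gamma)$ of [KS25]. The right side equals $1$ when $\gamma=1$ and $\rho(1-\lambda)\lambda^2$ when $\gamma=0$, so all four cases of their statement are included.

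#### 1.1.3 Gibbs measures and the Franz–Parisi potential

Here there is a single graph, with $k=\Theta(\log n)$ and $d=d^*$. Put $L=\log\log n$. For a spanning tree $T$ of the root's component and a fixed $\beta>0$, define

$$H(T)=\sum_v\big(\mathsf d_T(1,v)-\mathsf d_G(1,v)\big),\qquad \mathcal Z_\beta=\sum_Te^{-\beta LH(T)},\qquad \mu_\beta(T)=\frac{e^{-\beta LH(T)}}{\mathcal Z_\beta}.$$

Let $\mu_\infty$ be the uniform measure on shortest path trees. Assume that $\lambda_n\to\lambda$ and $\Delta_n:=d-\log n/\log k\to\Delta$.

**Theorem 1.2 (Free energy density; [KS25, Theorem 1.6]).** *In probability,*
$$-\frac{\log\mathcal Z_\beta}{\beta Ln}\to-\frac1\beta\max\{\lambda+\Delta,\ 1-\beta(1-\lambda)\}.$$

Let $W_1$ be the Wasserstein distance for the metric that counts vertices with different parents.

**Theorem 1.3 (Phase transition; [KS25, Theorem 1.7]).** *Suppose also that $(1-\lambda_n)L\to\kappa\in[0,\infty]$, and put $\beta_c=1-\Delta-1/\kappa$. If $\beta>\beta_c$, then $W_1(\mu_\beta,\mu_\infty)=o_p(n)$. If $\beta<\beta_c$, then $W_1(\mu_\beta,\mu_\infty)\ge(\beta_c-\beta-o_p(1))n$.*

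Let $\mathsf R(T,T_0)$ be the fraction of the edges of $T$ that lie in $T_0$. For $T_0\sim\mu_\beta$, the Franz–Parisi potential is

$$\mathcal F^{\rm FP}_\beta(r)=\lim_{\epsilon\to0}\ \operatorname*{plim}_{n\to\infty}\ -\frac1{\beta Ln}\log\sum_{T:\,|\mathsf R(T,T_0)-r|\le\epsilon}e^{-\beta LH(T)}.$$

**Theorem 1.4 (No barrier; [KS25, Section 6.3]).** *Put $\xi=\lambda\log(1/\lambda)$, with $\xi=0$ when $\lambda=0$. For $r\in[0,1]$ we have $\mathcal F^{\rm FP}_\beta(r)=-\phi(r)/\beta$, where*

- *(i) $\phi(r)=\Delta(1-r)+\min(\lambda,1-r)-(\beta+\Delta-1)(\xi-r)_+$ if $\lambda<1$ and $\beta>1-\Delta$;*
- *(ii) $\phi(r)=1-r-\beta(1-\lambda)$ if $\lambda=1$ or $\beta<1-\Delta$.*

*In both cases the potential is convex.*

### 1.2 Technical overview

**Deleting a vertex.** The distance and the possible parents of a vertex $v$ are determined by its edges into the balls around the root in $G_1-v$ and $G_2-v$. These edges are independent of the balls. So we only need the sizes of the balls and of their intersection.

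**Two matching bounds.** A one-line recursion bounds the *expected* size of the intersection from above. The intersection also contains the ball of $G_1\cap G_2$, which is a single Erdős–Rényi graph. The two bounds match, and concentration follows.

**Averaging.** Deleting $v$ affects another vertex $w$ only if $v$ lies on one of a few short paths. Hence distinct vertices are asymptotically uncorrelated.

**Gibbs measures.** We count trees directly, using one uniform estimate on degrees into sets. Vertices that violate the estimate take a breadth-first parent. This raises no depth by more than one, so no diameter bound is needed.

### 1.3 Related work

**Shortest path trees.** The four theorems are due to Koehler and Shin [KS25]. What is new here is the proofs, the wider range (1.1), and the explicit constant in Theorem 1.3. From their paper we take the product structure of the uniform measure, the notion of a kernel, the optimization over its size, and the use of a transportation inequality. We use none of their lemmas as input.

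**Distances in random graphs.** The breadth-first analysis of a single graph is classical [Bol01, CL01]. Blondel, Guillaume, Hendrickx and Jungers [BGHJ07] derived the two-point distance distribution from an approximate recursion on the neighbors of the target vertex. Deleting a vertex to gain independence is the basic step of the cavity method [MM09].

Mossel and Xu [MX20] used both vertex deletion and neighborhoods in the intersection graph for seeded graph matching. Bounding influences by the length of a geodesic is familiar from Kesten's variance bound in first-passage percolation [Kes93].

### 1.4 Organization of the paper

Sections 2–4 contain the entire proof of Theorem 1.1. Sections 5 and 6 prove Theorems 1.2–1.4 and do not depend on Section 4.

## 2 Preliminaries

### 2.1 Additional notations

For a graph $G$, let $D(v)=\mathsf d_G(1,v)$. Let $\Gamma_j$ and $B_j$ be the sphere and the ball of radius $j$ around the root, and put $N_j=|\Gamma_j|$. The *parent set* $P(v)$ consists of the neighbors of $v$ at distance $D(v)-1$. It is empty if $v=1$ or $D(v)=\infty$.

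An index $i\in\{1,2\}$ refers to $G_i$, and $I_j=B^1_j\cap B^2_j$. A given pair of vertices is an edge of both graphs with probability $\sigma q$, where $\sigma=\rho_n+(1-\rho_n)q$.

### 2.2 Shortest path structures

A shortest path tree is an arbitrary choice of one parent from each nonempty $P(v)$. A uniform tree therefore makes these choices independently and uniformly. Under any coupling, the two choices at $v$ agree with probability at most

$$Y_v=\frac{|P_1(v)\cap P_2(v)|}{\max(|P_1(v)|,|P_2(v)|)}.$$

Independent maximal couplings attain this bound at every vertex. Hence

$$\tilde R_n=\frac1n\sum_vY_v. \tag{2.1}$$

Now fix $v\neq1$ and let $G_{-v}=(G_1-v,\,G_2-v)$. Let $\hat B^i_j$ be the ball of radius $j$ in $G_i-v$, and put $\hat I_j=\hat B^1_j\cap\hat B^2_j$. Let $C^i_j$ be the set of $G_i$-neighbors of $v$ in $\hat B^i_j$. Deleting $v$ changes no ball of radius less than $D_i(v)$, so

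$$D_i(v)=1+\min\{j:C^i_j\ne\emptyset\},\qquad P_i(v)=C^i_{D_i(v)-1}\quad\text{if }D_i(v)<\infty. \tag{2.2}$$

The pairs containing $v$ are independent of $G_{-v}$. Thus, given $G_{-v}$,

$$|C^i_j|\sim\mathrm{Binom}(|\hat B^i_j|,q),\qquad |C^1_j\cap C^2_j|\sim\mathrm{Binom}(|\hat I_j|,\sigma q). \tag{2.3}$$

### 2.3 Two standard approximations

**Binomial concentration.** Suppose that $W_n$ is conditionally binomial with conditional mean $m_n$. If $a_n\to\infty$ and $m_n/a_n\to c$ in probability, then $W_n/a_n\to c$ in probability, by Chebyshev's inequality.

**Poisson approximation** [LC60]. Consider independent vectors that are either zero or a standard basis vector, the $u$-th being nonzero with probability $p_u$. Their sum is within total variation distance $\sum_up_u^2$ of a vector of independent Poisson variables with the same means. This follows by coupling each $\mathrm{Bernoulli}(p_u)$ with a $\mathrm{Poisson}(p_u)$.

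## 3 Asymptotics for a single graph

**Lemma 3.1.** *Let $G\sim\mathcal G(n,k/n)$ with $k\to\infty$. Then $\mathbb E|B_j|^2\le(1+O(1/k))k^{2j}$ uniformly in $j$. If $k^r=o(n)$, then $N_r/k^r$ and $|B_r|/k^r$ tend to $1$ in probability.*

*Proof.* Given $\Gamma_0,\dots,\Gamma_j$,

$$N_{j+1}\sim\mathrm{Binom}\big(n-|B_j|,\ 1-(1-q)^{N_j}\big). \tag{3.1}$$

The success probability lies between $qN_j-(qN_j)^2/2$ and $qN_j$. So the conditional mean lies between $kN_j-2kq|B_j|^2$ and $kN_j$, and the conditional variance is at most $kN_j$.

The upper bounds give $\mathbb EN_j\le k^j$ and $\mathbb EN_{j+1}^2\le k^2\,\mathbb EN_j^2+k^{j+1}$. By induction, $\mathbb EN_j^2\le k^{2j}\sum_{i=0}^jk^{-i}$. Minkowski's inequality now gives the first claim.

The lower bound on the conditional mean then gives

$$\mathbb EN_{j+1}/k^{j+1}\ge \mathbb EN_j/k^j-O(k^{j+1}/n).$$

Summing over $j<r$ yields $\mathbb EN_r/k^r\ge1-o(1)$. Thus both ratios have mean at least $1-o(1)$ and second moment at most $1+o(1)$. They converge to $1$ in $L^2$. ∎

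**Proposition 3.2 (Distance asymptotics).** *Under (1.1), $N_d=(1+o_p(1))(1-\lambda_n)n$, and all but $o_p(n)$ vertices lie in $\Gamma_d\cup\Gamma_{d+1}$.*

*Proof.* By Lemma 3.1, $|B_{d-1}|=o_p(n)$ and $qN_{d-1}=(1+o_p(1))t_n$. Since $s\mapsto1-e^{-s}$ is increasing, concave and zero at $0$, it follows that

$$1-(1-q)^{N_{d-1}}=(1+o_p(1))(1-\lambda_n).$$

Moreover $k(1-\lambda_n)\ge\frac12\min(k,kt_n)\to\infty$. So (3.1) and binomial concentration give the first claim, and $qN_d\to\infty$ in probability. Given $\Gamma_0,\dots,\Gamma_d$, a vertex outside $B_d$ misses $\Gamma_{d+1}$ with probability at most $e^{-qN_d}$. Markov's inequality finishes the proof. ∎

By symmetry, a fixed vertex $v\ne1$ has $D(v)\in\{d,d+1\}$ with high probability, and $\Pr(D(v)=d)=1-\lambda_n+o(1)$.

## 4 Asymptotics for correlated graphs

Throughout this section the hypotheses of Theorem 1.1 hold.

### 4.1 The overlap of the balls

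**Lemma 4.1.** *If $r\in\{d-1,d\}$ and $k^r=o(n)$, then $|I_r|/k^r\to\gamma$ in probability.*

*Proof.* We have $0\le\sigma^r-\rho_n^r\le rq\to0$ and $\rho_n^r=\gamma_n^{r/d}\to\gamma$. So $\sigma^r\to\gamma$.

Suppose that $v\ne1$ lies in $I_{j+1}$. By (2.2), both $C^1_j$ and $C^2_j$ are nonempty. Either they share a vertex, or they contain two distinct vertices, one from each. Given $G_{-v}$, a union bound shows that this has probability at most

$$\sigma q|\hat I_j|+q^2|\hat B^1_j||\hat B^2_j|.$$

Restoring $v$ only enlarges the balls. Summing over $v$, and using Cauchy–Schwarz with Lemma 3.1, we obtain

$$\mathbb E|I_{j+1}|\le1+\sigma k\,\mathbb E|I_j|+O(k^{2j+2}/n).$$

Divide by $k^{j+1}$ and iterate from $|I_0|=1$. This gives

$$\mathbb E|I_r|/k^r\le\sigma^r+O(1/k+k^r/n)=\gamma+o(1). \tag{4.1}$$

If $\gamma=0$, we are done. Otherwise $\sigma\to1$, and Lemma 3.1 applies to $G_1\cap G_2\sim\mathcal G(n,\sigma q)$. Its ball of radius $r$ lies in $I_r$ and has size $(\gamma+o_p(1))k^r$. Hence $\mathbb E(\gamma-|I_r|/k^r)_+\to0$. Together with (4.1), this gives $|I_r|/k^r\to\gamma$ in $L^1$. ∎

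### 4.2 From one vertex to all vertices

**Lemma 4.2.** *Let $U_v\in[0,1]$ be a function, the same for every $v$, of the distances $D_1(v),D_2(v)$ and the sizes of $P_1(v)$, $P_2(v)$ and $P_1(v)\cap P_2(v)$. If $\mathbb E[U_v\mid G_{-v}]\to c$ in probability for $v\ne1$, then $\frac1n\sum_vU_v\to c$ in probability.*

*Proof.* Fix $w\ne1$ and one of the two graphs, and suppose that $D(w)\le d+1$. Choose a shortest path from the root to each vertex of $P(w)$. These paths contain at most $d\deg(w)$ vertices besides the root. Deleting a vertex outside them, other than $w$, preserves the paths and shortens no distance. It therefore changes neither $D(w)$ nor $P(w)$.

By symmetry, deleting a fixed $v\notin\{1,w\}$ changes $(D(w),P(w))$ with probability at most

$$\Pr(D(w)>d+1)+\frac{dk}{n-2}=o(1).$$

So with high probability $U_w$ equals the corresponding quantity $U_w'$ computed in $G_{-v}$. Consequently

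$$\mathbb E[(U_v-c)(U_w-c)]=\mathbb E\big[(\mathbb E[U_v\mid G_{-v}]-c)(U'_w-c)\big]+o(1)=o(1).$$

Summing over $v$ and $w$ shows that $\frac1n\sum_vU_v\to c$ in $L^2$. ∎

### 4.3 Proof of Theorem 1.1

Fix $v\ne1$. The pair $G_{-v}$ is a correlated pair on $n-1$ vertices. Since $(1-1/n)^{d+1}\to1$, it satisfies our hypotheses with the same $d,\lambda,\rho,\gamma$. Everything proved about $(G_1,G_2)$ therefore applies to it. All limits below are in probability.

The second claim of part 1 follows from the first. Indeed, by Proposition 3.2 and inclusion–exclusion, the proportion of vertices at distance $d+1$ in both graphs then tends to $1-2(1-\lambda)+\theta=\lambda^{2-\gamma}$.

**Case 1: $\lambda\in\{0,1\}$.** Here $\theta=1-\lambda$, and part 1 is immediate from Proposition 3.2.

Put $r=d-1$ if $\lambda=0$, and $r=d$ if $\lambda=1$. Then $k^r=o(n)$ and $qk^r\to\infty$. With high probability $D_1(v)=D_2(v)=r+1$, and then $P_i(v)=C^i_r$. By (2.3), Lemmas 3.1 and 4.1, and binomial concentration,

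$$\frac{|C^i_r|}{qk^r}\to1,\qquad \frac{|C^1_r\cap C^2_r|}{qk^r}\to\rho\gamma=\gamma.$$

Thus $Y_v\to\gamma$. By (2.1), symmetry and boundedness, $\tilde R_n\to\gamma$.

**Case 2: $0<\lambda<1$.** Now $t_n\to t$. Define

$$X_1'=|C^1_{d-1}\setminus C^2_{d-1}|,\qquad X_2'=|C^2_{d-1}\setminus C^1_{d-1}|,\qquad Z'=|C^1_{d-1}\cap C^2_{d-1}|.$$

Given $G_{-v}$, the other vertices contribute to this triple independently. Each contributes to at most one coordinate, and does so with probability at most $2q$. By (2.3) and Lemmas 3.1 and 4.1, the conditional mean of $X'_i+Z'$ tends to $t$, and that of $Z'$ tends to $\gamma t$. Since $nq^2\to0$, Poisson approximation gives

$$\mathrm{Law}(X_1',X_2',Z'\mid G_{-v})\to\mathrm{Law}(X_1,X_2,Z)\quad\text{in total variation.} \tag{4.2}$$

With high probability both distances of $v$ lie in $\{d,d+1\}$. In that event, (2.2) says that $D_i(v)=d$ exactly when $X_i'+Z'>0$. Therefore

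$$\Pr(D_1(v)=D_2(v)=d\mid G_{-v})\to\Pr(X_1+Z>0,\ X_2+Z>0)=1-2\lambda+\lambda^{2-\gamma}.$$

Lemma 4.2 now proves part 1.

Next apply part 1 and Proposition 3.2 to $G_{-v}$. They give $|\hat I_d|/n\to\theta$ and $|\hat B^i_d|/n\to1-\lambda$. By (2.3),

$$|C^i_d|/k\to1-\lambda,\qquad |C^1_d\cap C^2_d|/k\to\rho\theta. \tag{4.3}$$

We can now read off $Y_v$ from (2.2).

- If both distances are $d$, then $Y_v=Z'/(Z'+\max(X_1',X_2'))$.
- If one is $d$ and the other is $d+1$, then $Z'=0$. One parent set has size $O_p(1)$ and the other has size of order $k$, so $Y_v=o_p(1)$.
- If both are $d+1$, then $X_1'=X_2'=Z'=0$, and (4.3) gives $Y_v=\rho\theta/(1-\lambda)+o_p(1)$.

Altogether,

$$Y_v=\frac{Z'}{Z'+\max(X'_1,X'_2)}+\frac{\rho\theta}{1-\lambda}\,\mathbf 1\{X_1'=X_2'=Z'=0\}+o_p(1).$$

The error is bounded, so it tends to zero in $L^1$. By (4.2), $\mathbb E[Y_v\mid G_{-v}]$ tends to the right side of (1.2). Lemma 4.2 and (2.1) complete the proof. ∎

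*Remark (Disorder chaos).* For independently sampled trees, replace $Y_v$ by $|P_1(v)\cap P_2(v)|/(|P_1(v)||P_2(v)|)$. This is small whenever a parent set is large. The same proof gives the limit $\mathbb E[Z/((Z+X_1)(Z+X_2))]$ when $0<\lambda<1$, and $0$ otherwise. The limit vanishes when $\gamma=0$, which is [KS25, Theorem 1.5].

## 5 The partition function of Gibbs measures over trees

We now work in the setting of Section 1.1.3. Abbreviate

$$b=\beta L,\quad a=1-\Delta-\beta,\quad \Gamma=\Gamma_d,\quad N=N_d,\quad U=\Gamma_d\cup\Gamma_{d+1},\quad x_v=|P(v)|.$$

Let $\deg_A(v)$ be the number of neighbors of $v$ in $A$. We have $\log k=L+O(1)$ and $t_n=k^{\Delta_n}\ge L^{-2}$. In particular $\Delta\in[0,1]$ and $\Delta\lambda=0$. Expanding $(1+1/L)^n$ gives

$$\log\sum_{i\le j}\binom ni\le j\log L+n/L. \tag{5.1}$$

### 5.1 Regularity of the graph

**Lemma 5.1.** *The following hold with high probability.*

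- *(a) All degrees are $O(k)$, $n-|U|=O(n/L^2)$, and $N=(1+o(1))(1-\lambda_n)n\ge n/(3L^2)$.*
- *(b) For every $A\subseteq V$, all but $nk^{-1/4}$ vertices $v\notin A$ satisfy $\big|\deg_A(v)-q|A|\big|\le k^{3/4}$.*
- *(c) Uniformly in $A\subseteq\Gamma$, we have $\sum_{v\in A}\log x_v=(\Delta+o(1))L|A|+o(n)$.*
- *(d) The set $Q=\{v\in\Gamma:x_v=1\}$ has size $(\xi+o(1))n$.*

*Proof.* (a) The degree bound follows from Chernoff's inequality, and the estimate of $N$ is Proposition 3.2. Lemma 3.1 gives $|B_{d-1}|\le2n/L^2$. The conditional mean of $n-|B_{d+1}|$ is at most $ne^{-qN}=o(n/L^2)$.

(b) Fix $A$. The vertices outside $A$ fail independently, each with probability at most $2e^{-\sqrt k/3}$ by Bernstein's inequality. A union bound over $A$ and the set of failures gives probability at most $4^n(2e^{-\sqrt k/3})^{nk^{-1/4}}\to0$.

(c), (d) Given $\Gamma_0,\dots,\Gamma_{d-1}$, the numbers $y_v=\deg_{\Gamma_{d-1}}(v)$ for $v\notin B_{d-1}$ are independent binomials with mean $t'=qN_{d-1}=(1+o_p(1))t_n$. We have $\Gamma=\{v:y_v\ge1\}$, and $x_v=y_v$ on $\Gamma$. Binomial concentration gives (d).

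Since $\mathbb E[1/(y_v+1)]\le1/t'$, we have $\mathbb E[\mathbf 1_{y_v\ge1}/y_v]\le\min(1,2/t')$. So for $\tau=\max(t_n,1)$,

$$\sum_{v\in\Gamma}(x_v/\tau+\tau/x_v)=O_p(n).$$

The inequality $\log^2z\le z+1/z$ implies $|\log z|\le\sqrt L+(z+1/z)/\sqrt L$. Apply this with $z=x_v/\tau$ and sum over $A$. Since $\log\tau=(\Delta+o(1))L$, we obtain (c). ∎

From now on the graph is fixed and has these properties. Error terms are uniform in all sets and in their sizes.

### 5.2 Reduction to one variable

Let $p_T(v)$ be the parent of $v$ in $T$. Following [KS25], the *kernel* of $T$ is

$$K(T)=\{v\in\Gamma:p_T(v)\in\Gamma_{d-1}\}.$$

Let $J(T)$ count the vertices of $U\setminus K(T)$ whose parent is outside $K(T)$. A vertex outside $B_{d-1}\cup K(T)$ has its parent outside $B_{d-1}$, so its depth in $T$ is at least $d+1$. If the parent is also outside $K(T)$, the depth is at least $d+2$. Therefore

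$$H(T)\ge N-|K(T)|+J(T). \tag{5.2}$$

Put $m_0=\lceil n/L^3\rceil$ and define

$$e_m=\sum_{A\subseteq\Gamma,\,|A|=m}\ \prod_{v\in A}x_v,\qquad F(m)=\log e_m+(n-m)\log(qm)-b(N-m).$$

**Proposition 5.2.** *For $0\le m\le N$,*

$$\log\sum_{T:\,|K(T)|=m}e^{-bH(T)+bJ(T)/2}\le F(\max(m,m_0))+o(n). \tag{5.3}$$

*Moreover, $\log\mathcal Z_\beta=\max_{m_0\le m\le N}F(m)+o(n)$.*

*Proof.* **Upper bound.** Fix the kernel $A$, of size $m$. Apply (5.2) and sum over all choices of parents, whether or not they form a tree. The vertices outside $U$ contribute a factor $e^{o(n)}$. So the contribution of $A$ is at most

$$e^{o(n)}\,e^{-b(N-m)}\prod_{v\in A}x_v\prod_{v\in U\setminus A}\big(\deg_A(v)+e^{-b/2}\deg(v)\big).$$

Let $m'=\max(m,m_0)$. Then $qm'\ge k/L^3$, which is of larger order than both $k^{3/4}$ and $e^{-b/2}k$. By Lemma 5.1(b), all but $nk^{-1/4}$ factors of the last product are at most $(1+o(1))qm'$. The others are $O(k)$. So that product is at most $e^{o(n)}(qm')^{n-m}$.

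Summing over $A$ proves (5.3) for $m\ge m_0$. It also proves it for $m<m_0$, since then $\log e_m$, $\log e_{m_0}$ and $Lm_0$ are all $o(n)$.

**Lower bound.** Let $A\subseteq\Gamma$ have size $m\ge m_0$, and put

$$U_A=\{v\in U\setminus A:\deg_A(v)\ge qm-k^{3/4}\}.$$

Let each $v\in U_A$ choose a parent in $A$. Let every other non-root vertex of the component choose a parent in $P(v)$.

The vertices of $B_{d-1}\cup A$ reach the root in $D(v)$ steps, and those of $U_A$ in $d+1$ steps. By induction on $D(v)$, each remaining vertex reaches the root in at most $D(v)+1$ steps. So every choice gives a spanning tree. Call this family of trees $\mathcal T_A$.

Only $O(n/L^2)$ vertices lie outside $A\cup U_A$. Hence every $T\in\mathcal T_A$ satisfies

$$H(T)\le N-m+O(n/L^2), \tag{5.4}$$

and $|\mathcal T_A|\ge e^{-o(n)}(qm)^{n-m}\prod_{v\in A}x_v$.

The kernel of such a tree consists of $A$ and at most $nk^{-1/4}$ further vertices. By (5.1), any tree lies in at most $e^{o(n)}$ of the families. Summing over $A$ gives $\log\mathcal Z_\beta\ge F(m)-o(n)$. The matching upper bound follows by summing (5.3) over $m$. ∎

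The proposition gives $\mathbb E_{\mu_\beta}e^{bJ/2}\le e^{o(n)}$. By Jensen's inequality,

$$\mathbb E_{\mu_\beta}J=o(n). \tag{5.5}$$

### 5.3 Solving the optimization

For $m_0\le m\le N$ we have $\log(qm)=(1+o(1))L$. By (5.1) and Lemma 5.1(c), $\log e_m=(\Delta+o(1))Lm+o(n)$. Therefore

$$F(m)=n\log(qm)-bN-(a+o(1))Lm+o(n). \tag{5.6}$$

*Proof of Theorem 1.2.* By (5.6), $F(m)/(Ln)=1-\beta(1-\lambda)-am/n+o(1)$. This is linear in $m$. At the two endpoints its limits are $1-\beta(1-\lambda)$ and $1-(1-\lambda)(1-\Delta)=\lambda+\Delta$. Apply Proposition 5.2. ∎

The phase transition requires accuracy $o(n)$. Under the hypotheses of Theorem 1.3 we have $NL/n\to\kappa$, and $\beta>\beta_c$ is equivalent to $a<1/\kappa$.

**Lemma 5.3.** *If $\beta>\beta_c$, then $\log\mathcal Z_\beta=F(N)+o(n)$, and $F(N)$ does not depend on $\beta$. If $\beta<\beta_c$, then $\mu_\beta\big(|K(T)|>(1+\epsilon)n/(aL)\big)\to0$ for every $\epsilon>0$.*

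*Proof.* Applying (5.1) and Lemma 5.1(c) to the complements $\Gamma\setminus A$ gives

$$\log(e_m/e_N)=-(\Delta+o(1))L(N-m)+o(n).$$

The mean value theorem gives $N\log(qN)-m\log(qm)=(1+o(1))L(N-m)$. Hence

$$F(m)-F(N)=n\log(m/N)+(a+o(1))L(N-m)+o(n).$$

Since $\log(m/N)\le-(N-m)/N$, the right side is at most $o(n)$ when $a<1/\kappa$. This proves the first claim.

Now let $a>1/\kappa$, and write $m=yn/L$. By (5.6),

$$F(m)=n\log(k/L)-bN+n\big(\log y-(a+o(1))y\big)+o(n).$$

The function $\log y-ay$ has its unique maximum at $y=1/a$, which is in the allowed range because $1/a<\kappa$. So for $y>(1+\epsilon)/a$, the value $F(m)$ is below the maximum by $\Omega(n)$. Apply Proposition 5.2. ∎

## 6 Analysis of Gibbs measures over trees

### 6.1 Proof of Theorem 1.3

We use Marton's inequality [Mar86]. If $\pi$ is a product measure on a product of at most $n$ finite sets, then every probability measure $\nu$ satisfies $W_1(\nu,\pi)\le\sqrt{n\,\mathrm{KL}(\nu,\pi)/2}$ in the Hamming metric.

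**Low temperature.** Choose $\beta'$ with $\max(\beta_c,0)<\beta'<\beta$. Jensen's inequality and Lemma 5.3 give

$$(\beta-\beta')L\,\mathbb E_{\mu_\beta}H\le\log(\mathcal Z_{\beta'}/\mathcal Z_\beta)=o(n).$$

Define a product measure $\pi$ as follows. Each non-root vertex of the component picks a uniform element of $P(v)$ with probability $1-1/k$, and a uniform neighbor otherwise. Then $W_1(\pi,\mu_\infty)\le n/k$.

Let $\mathcal N$ be the number of shortest path trees, so that $\mu_\beta(T)\le1/\mathcal N$. At most $H(T)$ vertices have $p_T(v)\notin P(v)$. Hence, for a constant $C$,

$$\pi(T)\ge(1-1/k)^n(Ck^2)^{-H(T)}/\mathcal N.$$

It follows that $\mathrm{KL}(\mu_\beta,\pi)\le O(n/k)+O(L)\,\mathbb E_{\mu_\beta}H=o(n)$. Marton's inequality gives $W_1(\mu_\beta,\mu_\infty)=o(n)$.

**High temperature.** Fix a small $\epsilon>0$, so that $m_1=\lceil(1+\epsilon)n/(aL)\rceil\le N$. Consider the $1$-Lipschitz function

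$$h(T)=\max_{A\subseteq\Gamma,\,|A|=m_1}\#\{v\in U:p_T(v)\in A\}.$$

If $|K(T)|\le m_1$, then $h(T)\ge|U|-m_1-J(T)$. So Lemma 5.3 and (5.5) give $\mathbb E_{\mu_\beta}h=n-o(n)$.

Under $\mu_\infty$, the count for a fixed $A$ is a sum of independent indicators. By Lemma 5.1(b), its mean satisfies

$$\sum_{v\in\Gamma_{d+1}}\frac{\deg_A(v)}{\deg_\Gamma(v)}\le\frac{nm_1}{N}+o(n).$$

There are $e^{o(n)}$ sets $A$. Hoeffding's inequality and a union bound give $\mathbb E_{\mu_\infty}h\le nm_1/N+o(n)$.

Since $m_1/N\to(1+\epsilon)/(a\kappa)$ and $\epsilon$ is arbitrary,

$$\frac1nW_1(\mu_\beta,\mu_\infty)\ge1-\frac1{a\kappa}-o(1)=\frac{\beta_c-\beta}{a}-o(1).$$

As $a\le1$, this proves the theorem. ∎

### 6.2 Proof of Theorem 1.4

Let $A_0=K(T_0)$. By Proposition 5.2 and (5.6), with high probability $|\Gamma\setminus A_0|=o(n)$ in case (i), and $|A_0|=o(n)$ in case (ii). By (5.5) we may also assume that $J(T_0)=o(n)$.

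**Upper bound.** Group the trees $T$ by their kernel $A$ and their agreement set $M=\{v\in U:p_T(v)=p_{T_0}(v)\}$. There are at most $4^n$ groups.

Within a group, a vertex of $M$ has one possible parent, a vertex of $A\setminus M$ has at most $x_v$, and any other vertex has $O(k)$. By (5.2) and Lemma 5.1(c), the total weight of the group is at most $\exp(Ls+o(Ln))$, where

$$s=\Delta|A\setminus M|+|U\setminus(A\cup M)|-\beta|\Gamma\setminus A|.$$

A nonempty group satisfies $M\cap A=M\cap A_0$ and $Q\cap A\cap A_0\subseteq M$. Write $|M|=r'n$.

In case (i), all but $o(n)$ vertices of $M\cap\Gamma$ lie in $A$. Thus

$$s=\Delta|\Gamma\setminus M|+|\Gamma_{d+1}\setminus M|+a|\Gamma\setminus A|+o(n). \tag{6.1}$$

Here $a<0$, and $|\Gamma\setminus A|\ge(|Q|-|M|)_+-o(n)$. So $s\le\phi(r')n+o(n)$.

In case (ii), $|M\cap A|=o(n)$. Thus

$$s=n-|M|-\beta N-a|A|+o(n). \tag{6.2}$$

Either $a>0$ or $|A|\le N=o(n)$. So again $s\le\phi(r')n+o(n)$.

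**Lower bound.** Given $r'\in[0,1]$, choose $M\subseteq U$ of size $\lfloor r'|U|\rfloor$, and choose $A$, as follows.

- In case (i), fill $M$ first from $Q$, then from $\Gamma\setminus Q$, and then from $\Gamma_{d+1}$. Take $A=\Gamma\setminus(Q\setminus M)$. This set has linear size because $1-\lambda-\xi>0$.
- In case (ii), choose $M$ arbitrarily. Take $A$ with $A_0\subseteq A\subseteq\Gamma$ and $|A|=\max(|A_0|,m_0)$.

For these choices, (6.1) and (6.2) give $s=\phi(r')n+o(n)$.

Now restrict the construction of $\mathcal T_A$. A vertex in $M$ keeps its $T_0$-parent whenever that choice is allowed. A vertex outside $M$ avoids its $T_0$-parent whenever it has another choice.

Only $o(n)$ vertices cannot comply. Indeed, in case (i), every vertex of $A\setminus M$ has $x_v\ge2$, every vertex of $M\cap A_0$ can keep its parent, and $A=\Gamma$ whenever $M$ meets $\Gamma_{d+1}$. In case (ii), all but $o(n)$ vertices lie in $U_A$ and have their $T_0$-parent in $A_0\subseteq A$.

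The resulting trees therefore have overlap $r'+o(1)$ with $T_0$. Each vertex outside $M$ retains at least half of its choices. By (5.4) and Lemma 5.1(c), the total weight of these trees is at least $\exp(Ls-o(Ln))$.

Combining the two bounds and using the continuity of $\phi$, we get

$$\frac1{Ln}\log\sum_{T:\,|\mathsf R(T,T_0)-r|\le\epsilon}e^{-bH(T)}\ \to\ \max_{r'\in[0,1],\ |r'-r|\le\epsilon}\phi(r').$$

Let $\epsilon\to0$. Convexity of the potential follows because both formulas for $\phi$ are concave. ∎

## 7 Conclusions

The overlap formula comes from the way a single vertex attaches to two balls. Its two terms count the vertices at distance $d$ in both graphs and those at distance $d+1$ in both. The only other joint information needed is the size of the intersection of the balls, which one recursion and one application of the single-graph estimate determine.

We have not revisited the further results of [KS25], such as the overlap of shortest path DAGs, replica symmetry, the finer corrections to the potential, and the behavior at the critical temperature.
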